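# Identification of Structural Vector Autoregressions through Misspecified Heteroskedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural vector autoregressions identified through heteroskedasticity are estimated with volatility models that are unlikely to be true. We prove that the shocks are recovered nevertheless, as long as they are Gaussian given an exogenous volatility path. For every model that treats the volatilities as independent across equations, and for every true path, the expected likelihood is globally maximized at the true shocks. Under log-normal stochastic volatility, the posterior recovers each shock whose variance is proportional to no other, at the parametric rate up to logarithms. It also tracks rare breaks in the structural matrix at unknown dates. Robustness has two limits. A Markov-switching structural matrix can find time-varying identification where there is none, and feedback from shocks to volatility can make a wrong rotation fit better than the truth.

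## 1. Introduction

Applied work that identifies shocks through heteroskedasticity, following Rigobon (2003), usually fits a parametric volatility model and treats it as true. A leading choice gives each shock its own independent log-normal stochastic volatility (SV) process. Camehl and Woźniak (2025) use this model within Markov-switching regimes, so that the data can select different exclusion restrictions at different dates. Actual volatilities, however, jump, trend and move together. Montiel Olea, Plagborg-Møller and Qian (2022) stress that common volatility alone makes the shocks dependent. Identification theorems do not settle whether a likelihood that ignores these features still points to the right shocks.

This paper makes three contributions. The first is an exact inequality. Take any priors on the volatility paths that are independent across equations, any true exogenous path and any sample size. No structural matrix has a higher expected log-likelihood than the true one, suitably scaled and ordered (Theorem 1).

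The second and main contribution is a finite-sample guarantee for the SV posterior (Theorem 2). The true volatility need not be stationary, Markov or independent across shocks. The posterior recovers every shock whose variance is not proportional to another's, even when the remaining shocks are unidentified. The rate is $T^{-1/2}$ up to logarithms. The theorem allows unknown autoregressive coefficients and unknown breaks in the structural matrix, and it implies that false exclusion restrictions are rejected. Time-varying identification can therefore be learned without a correct volatility model when breaks are rare.

The third contribution shows where robustness ends. With recurrent hidden regimes, the posterior can become certain that the structural shocks change over time although they never do (Theorem 3). Theorem 1 also fails when volatility responds to past shocks (Proposition 1).

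Existing support for the robustness of SV-based estimation comes from simulations (Bertsche and Braun, 2022; Lewis, 2021; Shang and Woźniak, 2026). Sims (2020) studies misspecified deterministic regimes. Lewis (2021) establishes identification from moments without a volatility model, and the non-proportionality condition appears in Lütkepohl et al. (2024) and Milunovich (2026). Pseudo-likelihood theory for independent, identically distributed shocks works from first-order conditions (Gouriéroux, Monfort and Renne, 2017; Fiorentini and Sentana, 2023). Kawanabe and Müller (2005) show that such conditions survive dependence between variances, and they study local stability. The global question is different, since dependence can move the maximizer of a separation criterion away from the truth (Ribot, Seigal and Zwiernik, 2025).

The closest global result we know is that of Chaudhuri, Bhattacharya and Ni (2026). They apply Hadamard's inequality to a Laplace-type criterion with Gaussian scale-mixture errors in a static model. Determinant inequalities serve the same purpose in Pham (2000) and Pham and Cardoso (2001). The concavity properties of Gaussian mixtures on which we build are used by Palmer et al. (2006) and Eskenazis, Nayar and Tkocz (2018).

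Section 2 gives the positive results and Section 3 their limits. The Appendix proves the bounds on the SV likelihood used in both.

## 2. Identification through misspecified heteroskedasticity

The data are $N\ge2$ series generated by
$$
y_t=A^0x_t+\varepsilon_t,\qquad B^0_t\varepsilon_t=\operatorname{diag}(\sigma_t)z_t,\qquad t=1,\dots,T, \tag{1}
$$
where $x_t=(y_{t-1}',\dots,y_{t-p}',1)'$ and the $z_t$ are independent $\mathcal N(0,I_N)$. The positive volatilities $\sigma_t$, the invertible matrices $B^0_t$ and the initial values are independent of $(z_t)$, and we condition on them. This covers breaks, Markov switching, common factors, long memory and Student-$t$ innovations, whose scale is absorbed in $\sigma_t$.

The researcher gives the variance path of equation $n$ a prior $\Gamma_n$ on $(0,\infty)^T$, independently across equations. Let $\phi(u;s)$ be the $\mathcal N(0,s)$ density and
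$$
F_n(q)=-\log\int\prod_t\phi(\sqrt{q_t};s_t)\,\Gamma_n(ds).
$$
If $B_t$ has rows $b_{n.t}'$, the log-likelihood is
$$
\ell(A,B_{1:T})=\sum_t\log|\det B_t|-\sum_nF_n(q_n),\qquad q_{n.t}=\{b_{n.t}'(y_t-Ax_t)\}^2 .
$$
Put $W_t=B_t(B_t^0)^{-1}$. We call $B_t$ *correct* if $W_t$ is a scaled permutation matrix. It then delivers the true shocks up to scale and order. Products and powers of vectors are taken elementwise.

### 2.1. Arbitrary volatility models

**Theorem 1.** *Partition the dates into cells on which both $B_t$ and $B_t^0$ are constant. For all $\Gamma_1,\dots,\Gamma_N$, all true volatility paths and all $A$, there is a correct path $B^\star_{1:T}$, constant on the same cells, with*
$$
\mathbb E\,\ell(A^0,B^\star_{1:T})\ge\mathbb E\,\ell(A,B_{1:T}).
$$

The cells need not be intervals, so known recurrent regimes are included. We need one matrix lemma. For a matrix $G$ with positive entries and invertible $W$, let
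$$
Q(W)=\sum_{n,j}G_{nj}w_{nj}^2-\log(\det W)^2 .
$$
For a permutation $\tau$, let $W^\tau$ have entries $G_{n\tau(n)}^{-1/2}$ at $(n,\tau(n))$ and zeros elsewhere. Then $Q_\tau:=Q(W^\tau)=N+\sum_n\log G_{n\tau(n)}$.

**Lemma 1.** *If $\pi$ minimizes $Q_\tau$, then $Q(W)\ge Q_\pi$ for every invertible $W$.*

*Proof.* Duality for the assignment problem (Kuhn, 1955) gives $\alpha_n,\beta_j>0$ with $\alpha_n\beta_j\le G_{nj}$ and equality for $j=\pi(n)$. Let $X$ have entries $x_{nj}=\sqrt{\alpha_n\beta_j}\,w_{nj}$ and singular values $s_k$. Then
$$
Q(W)-Q_\pi=\sum_{n,j}\Big(\frac{G_{nj}}{\alpha_n\beta_j}-1\Big)x_{nj}^2+\sum_k\big(s_k^2-1-\log s_k^2\big), \tag{2}
$$
and $s^2-1-\log s^2\ge(s-1)^2$. ∎

*Proof of Theorem 1.* As minus the logarithm of a Laplace transform, $F_n$ is concave and strictly increasing in each coordinate. It lies between $\frac12\sum_t\log(2\pi eq_t)$ and a multiple of $1+\sum_tq_t$, so all expectations below are finite.

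The residual in equation $n$ equals $\sqrt{v_{n.t}}\,\zeta_t+m_{n.t}$, where
$$
v_{n.t}=\sum_jw_{nj.t}^2\sigma_{j.t}^2,\qquad m_{n.t}=-b_{n.t}'(A-A^0)x_t ,
$$
and $\zeta_t$ is standard normal and independent of the past. Given the past, the absolute residual is stochastically larger than $\sqrt{v_{n.t}}|\zeta_t|$. The conditional quantile transform therefore yields independent $\chi_1^2$ variables $\tilde\zeta_t^2$ with
$$
q_{n.t}\ge v_{n.t}\tilde\zeta_t^2,\qquad \mathbb E\big(q_{n.t}-v_{n.t}\tilde\zeta_t^2\big)=\mathbb E\,m_{n.t}^2 . \tag{3}
$$
Hence $\mathbb EF_n(q_n)\ge\Phi_n(v_n)$, where $\Phi_n(v)=\mathbb EF_n(v\zeta^2)$, with equality at $A=A^0$. At $A^0$, minus the expected log-likelihood equals, up to a constant,
$$
\Psi(W)=\sum_n\Phi_n(v_n)-\sum_t\log|\det W_t| .
$$

The function $\Phi_n$ is concave and strictly increasing, so it has a positive supergradient $g_n$ at $v_n$. On each cell $J$, define $Q_J$ using
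$$
G_{nj}=\frac2{|J|}\sum_{t\in J}g_{n.t}\sigma_{j.t}^2 . \tag{4}
$$
For any path $W^\star$ that is constant on the cells, concavity gives
$$
\Psi(W)-\Psi(W^\star)\ge\sum_J\frac{|J|}2\{Q_J(W_J)-Q_J(W^\star_J)\}.
$$
By Lemma 1, a scaled permutation in each cell makes every term nonnegative. ∎

### 2.2. Posterior contraction and time-varying identification

Theorem 1 allows ties, as it must when the fitted model is homoskedastic. We now show that the SV model breaks the ties whenever the true variances permit it.

The fitted model has a set $S$ of break dates. Each resulting segment has its own matrix $B$ and parameters $\theta=(\omega_n,\rho_n)_{n\le N}$. The variance of shock $n$ is $\exp(\omega_nh_{n.t})$, where $h_{n.t}$ is a Gaussian AR(1) process with coefficient $\rho_n$ and unit innovation variance. It is started from zero in each segment. This is the non-centered specification of Camehl and Woźniak (2025), with change points in place of recurrent regimes. Taking $S=\emptyset$ gives the standard SV model.

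**Assumption 1 (data).** The lag polynomial of $A^0$ is stable. For some $R\ge2$, which may grow with $T$, the initial values, $\sigma_{j.t}^{\pm1}$ and $\|(B_t^0)^{\pm1}\|$ are bounded by $R$. The matrix $B^0_t$ changes only at a set $S^0$ of $K$ dates.

**Assumption 2 (prior).** The prior $\Pi$ makes $A$, $S$ and the segment parameters independent.

1. The prior of $A$ has bounded support and dominates a positive multiple of Lebesgue measure near $A^0$.
2. Each segment's $(B,\theta)$ has a prior on $\{B\text{ invertible},\|B\|\le T\}\times\Theta$, where $\Theta=([-\bar\omega,\bar\omega]\times[-\bar\rho,\bar\rho])^N$, $\bar\omega>0$ and $0<\bar\rho<1$. On this set it dominates $c_0e^{-\|B\|^2/c_0}\,dB\,d\theta$ for some $c_0>0$.
3. For some $\nu\ge0$, $\Pi(S\cup S^0)\ge e^{-\nu}\Pi(S)$ for all $S$.

Part 2 permits priors on $\omega_n$ with a pole at zero. It also permits point masses on exclusion patterns, provided the unrestricted pattern has positive weight. Part 3 holds with $\nu=0$ when there are no breaks or their dates are known.

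Say that shock $i$ is *identified on an interval $J$* if, for every $j\ne i$, the empirical variance of $\log(\sigma_{i.t}/\sigma_{j.t})$ over $J$ is at least $1/R$. Some condition of this kind is necessary, because shocks with proportional variances can be rotated without changing the law of the data.

We measure the error in a structural equation and in its impact responses by
$$
d_i(B,B^0)=\min_n\big\{\sin^2\angle(b_n,b_i^0)+\sin^2\angle\big(B^{-1}e_n,(B^0)^{-1}e_i\big)\big\},
$$
where $e_n$ is the $n$th unit vector. The total loss is $\mathcal L=\sum_J\mathcal L_J$, summed over the intervals $J$ cut out by $S\cup S^0$, with
$$
\mathcal L_J=|J|\Big\{\|A-A^0\|^2+\sum_{i\text{ identified on }J}d_i(B_J,B_J^0)\Big\}.
$$

**Theorem 2.** *Under Assumptions 1 and 2, there are constants $C,c$, depending only on $N,p,A^0$ and the constants in Assumption 2(1)–(2), with the following property. Let $T\ge3$ and $\Lambda=C(R\log T)^c$. With probability at least $1-1/T$,*
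$$
\Pi\big(\mathcal L>\Lambda(|S|+K+1+\nu)\mid y\big)\le1/T .
$$

With a constant structural matrix and $S=\emptyset$, every identified shock thus satisfies $d_i\le\Lambda/T$. Bounded stationary ergodic volatilities with non-constant ratios allow a fixed $R$. The rate is then optimal up to logarithms, since $1/T$ is the rate for squared error even when the volatilities are known. Stationary log-normal volatilities, however correlated, allow $R=T^{o(1)}$.

**Corollary 1 (unknown breaks).** *Let each date be a break independently with prior probability $e^{-a}$, where $2\log T\le a\le T$. Enlarge $C,c$ if necessary. With probability at least $1-1/T$, the posterior probability that*
$$
|S|\le\Lambda(K+1+T/a)\quad\text{and}\quad\mathcal L\le\Lambda\{T/a+(K+1)a\}
$$
*is at least $1-2/T$.*

For example, take $a=\sqrt T$. Suppose shock $i$ is identified on every interval of length at least $L_T$, and that $K,R,L_T$ are $T^{o(1)}$. Shorter intervals contribute at most $2L_T(|S|+K+1)$ to $\sum_td_i(B_t,B_t^0)$. Hence $T^{-1}\sum_td_i(B_t,B^0_t)\le T^{-1/2+o(1)}$.

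The same bound governs exclusion restrictions. Suppose $R$ is fixed and all shocks are identified in this sense. Call a zero pattern false at date $t$ if every row of $B_t^0$ lies at least a fixed angle away from it. When $\sum_id_i$ is small, the rows of $B_t$ are matched one-to-one with the true rows, so none can obey a false pattern. The fraction of dates at which a posterior draw imposes a false pattern therefore tends to zero. With known regimes whose lengths are proportional to $T$, the posterior probability of imposing any false pattern tends to zero.

### 2.3. Proof of Theorem 2

Write $a\lesssim b$ if $a\le C(R\log T)^cb$ for constants of the kind stated in the theorem. The value of $\Lambda$ may increase finitely many times. A matrix is *moderate* if its norm and that of its inverse are $\lesssim1$.

Always $\mathcal L\le CT$. We may therefore assume that $T$ is large and that every quantity $\lesssim1$ below is at most $T/2$, since otherwise the claims are trivial. An event is *negligible* if its probability is $O(T^{-k})$ for every $k$. The complement of
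$$
Z=\{\max_t|z_t|\le\log T\}
$$
is negligible, and $|\varepsilon_t|,|x_t|\lesssim1$ on $Z$.

Consider an interval $J$ of length $L$ on which $B^0_t$ is constant. Let $\ell_J(A,B,\theta)$ be its log-likelihood as a single segment. Define $\Psi(W,\theta)$ as in Section 2.1 for this segment. Lemma A in the Appendix gives, for variance paths with $v_t^{\pm1}\lesssim1$,
$$
1\lesssim\partial_t\Phi_n\lesssim1,\qquad-\nabla^2\Phi_n\gtrsim\omega_n^2I,\qquad|\partial_\omega\Phi_n|\lesssim L . \tag{5}
$$
For the lower bounds, restrict the expectation to $\{\zeta_t^2\ge1,\ \max_s|\zeta_s|\le\log T\}$, which has probability at least $1/4$. For the upper bounds, use that each moment of $\max_s\zeta_s^2$ is $\lesssim1$.

The *cross entries* for $(n,i)$ are those in row $n$ or column $i$, except $(n,i)$ itself. Let $M_{n.i}(W)$ be their sum of squares and $M_i=\min_nM_{n.i}$. For moderate $W$ we have $d_i\lesssim M_i(W)$. Indeed,
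$$
b_n-w_{ni}b_i^0=\sum_{j\ne i}w_{nj}b_j^0,\qquad (B^0)^{-1}e_i-w_{ni}B^{-1}e_n=\sum_{k\ne n}w_{ki}B^{-1}e_k .
$$

The next lemma is the core of the proof. It finds a competitor whose advantage dominates both the error and the squared distance to that competitor.

**Lemma 2.** *Let shock $i$ be identified on $J$, let $W$ be moderate and let $\theta\in\Theta$. There are a moderate $W^\star$ and $\theta^\star\in\Theta$ such that*
$$
\Psi(W,\theta)-\Psi(W^\star,\theta^\star)\gtrsim L\big\{\|W-W^\star\|^2+\mathbf 1(\theta\ne\theta^\star)+M_i(W)\big\}.
$$

*Proof.* The expression in braces is $\lesssim1$. We are therefore done whenever we find a *large gain*, meaning a left side $\gtrsim L$.

Define $G$ by (4) and $\pi$ as in Lemma 1. By (5), $G_{nj}^{\pm1}\lesssim1$. Moreover, for moderate $W^\star$ there is $\gamma\gtrsim1$ with
$$
\Psi(W,\theta)-\Psi(W^\star,\theta)\ge\frac L2\{Q(W)-Q(W^\star)\}+\gamma\sum_n\omega_n^2\|v_n-v^\star_n\|^2 . \tag{6}
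$$

*Step 1: volatile shocks must be fitted as heteroskedastic.* Call shock $j$ volatile if $\log\sigma_{j.t}$ has empirical variance at least $1/(4R)$ on $J$. Suppose $\pi(n)$ is volatile.

By (6), replacing $W$ by $W^\pi$ does not increase $\Psi$. Row $n$ then contributes $\Phi_n(a^2\sigma_{\pi(n)}^2)-L\log a$ for some $a$ with $a^{\pm1}\lesssim1$. Setting $\omega_n=0$ increases this by at most $\Lambda|\omega_n|L$. At $\omega_n=0$, the optimal $a$ gives $v=a^2\sigma^2_{\pi(n)}$ empirical mean one, and its empirical variance is $\operatorname{var}(v)\gtrsim1$.

Now move to $(\omega,\rho)=(\omega^\star,0)$. By Lemma A(g), the contribution changes by at most
$$
L\{-\tfrac38\omega^{\star2}\operatorname{var}(v)+\Lambda\omega^{\star4}\}.
$$
A suitable $\omega^\star\gtrsim1$ makes this a decrease $\gtrsim L$. Thus there is $\omega_0\gtrsim1$ such that $|\omega_n|<\omega_0$ gives a large gain. Assume from now on that $|\omega_n|\ge\omega_0$ whenever $\pi(n)$ is volatile.

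*Step 2: the row assigned to shock $i$ has a margin.* Let $n_0=\pi^{-1}(i)$. Take a permutation $\tau$ with $n_1:=\tau^{-1}(i)\ne n_0$. At least one of the shocks $i$ and $\pi(n_1)$ is volatile, so $|\omega_n|\ge\omega_0$ for some $n\in\{n_0,n_1\}$.

In that row, one of the variance paths produced by $W^\pi$ and $W^\tau$ is a multiple of $\sigma_i^2$. The other is a multiple of $\sigma_j^2$ for some $j\neq i$. Their log ratio has empirical variance at least $4/R$, so their squared distance is $\gtrsim L$.

Add (6) for $W^\pi$ and for $W^\tau$, and use $Q(W)\ge Q_\pi$. The two gains sum to at least
$$
L\eta-\frac L2(Q_\tau-Q_\pi),
$$
where $1\ge\eta\gtrsim1$ does not depend on $\tau$. If $Q_\tau-Q_\pi\le\eta$, one gain is large. Assume therefore that $Q_\tau-Q_\pi>\eta$ for all such $\tau$.

*Step 3: delete the cross entries.* Multiply $G$ by $e^{-\eta/2}$ on the cross entries for $(n_0,i)$. A permutation uses either none or two of these entries, so $\pi$ remains optimal. Take dual variables for the modified matrix, normalized by $\beta_1=1$. They satisfy $\alpha_n^{\pm1},\beta_j^{\pm1}\lesssim1$, and $G_{nj}/(\alpha_n\beta_j)\ge1+\eta/2$ on the cross entries.

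Identity (2) still holds. With $M=M_{n_0.i}(X)$, it gives
$$
E:=Q(W)-Q_\pi\ge\frac\eta2M+\sum_k(s_k-1)^2 .
$$
If $E\ge10^{-4}\eta^3$, then $W^\pi$ gives a large gain.

Otherwise, obtain $W^\star$ and $X^\star$ by setting the cross entries to zero. The singular values of $X^\star$ are within $\sqrt E+\sqrt{2E/\eta}\le0.03\eta$ of one, so $W^\star$ is moderate. Let $x=x_{n_0i}$. Let $x_r$ and $x_c$ be the rest of its row and column, and let $Y$ be the remaining block. The Schur complement formula gives
$$
\log\Big(\frac{\det X}{\det X^\star}\Big)^2=\log\Big(1-\frac{x_r'Y^{-1}x_c}{x}\Big)^2\le\frac{2|x_r||x_c|}{(1-0.03\eta)^2}\le\Big(1+\frac\eta4\Big)M .
$$
Hence $Q(W)-Q(W^\star)\ge\eta M/4$. Since $M\gtrsim M_{n_0.i}(W)=\|W-W^\star\|_F^2$, inequality (6) finishes the proof. ∎

Let $\ell_J^*$ be the maximum of $\ell_J(A^0,B,\theta)$ over $\theta\in\Theta$ and $\|B^{\pm1}\|\le\Lambda_1$. Here $\Lambda_1\lesssim1$ is large enough to include $B_J^0/(R\log T)$ and all competitors used below. Evaluating at that matrix with $\omega=0$ shows that, on $Z$,
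$$
\ell_J^*\ge-C|J|\log(R\log T). \tag{7}
$$

**Lemma 3.** *Outside a negligible event, the following holds for every interval $I$ and all $(A,B,\theta)$ in the prior support. If $S^0$ cuts $I$ into intervals $J$, then*
$$
\ell_I(A,B,\theta)\le\sum_J\big(\ell_J^*-\mathcal L_J/\Lambda+\Lambda\big). \tag{8}
$$

*Proof.* We work on $Z$.

*Step 1: reduction to moderate $B$.* Lemma A(f) gives $\ell_I\le C|I|\log T$. Together with (7), this proves (8) when $|I|<(\log T)^2$.

For longer intervals, put $r=1/(128R^2)$. For fixed $A$ and a unit vector $b$, the event $|b'(y_t-Ax_t)|\le2r$ has conditional probability at most $1/64$ given the past. It occurs at half or more of the dates in $I$ with probability at most $4^{-|I|}$.

Take a union over intervals and over a net of $(b,A)$ of polynomial size. Outside a negligible event, $|b'(y_t-Ax_t)|\ge r$ at half or more of the dates, for all $b$ and $A$. Apply Lemma A(f) with $k=2N+2$ to these dates, and use $|\det B|\le\|B\|^{N-1}/\|B^{-1}\|$. This yields
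$$
\ell_I\le|I|\big\{C\log(R\log T)-\log^+\|B\|-\log^+\|B^{-1}\|\big\}.
$$
By (7), inequality (8) holds unless $B$ is moderate. For moderate $B$, Lemma A(e) lets us split $I$ at $S^0$ at a cost $\lesssim1$ per cut. It remains to treat one interval $J$, of length $L$.

*Step 2: the expected advantage.* Fix $\vartheta=(A,B,\theta)$ and an identified shock $i$. Let $\vartheta^\star=(A^0,W^\star B^0_J,\theta^\star)$ come from Lemma 2. If no shock is identified, take $(W^\star,\theta^\star)=(W,\theta)$ and omit $M_i$ below. Put
$$
\Delta=\ell_J(\vartheta^\star)-\ell_J(\vartheta),\qquad D=\|A-A^0\|^2+\|W-W^\star\|^2+\mathbf 1(\theta\ne\theta^\star).
$$

Use the coupling (3). On $Z$, Lemma A(a) makes the partial derivatives of $F_n$ at least $1/\Lambda$ between the two coupled vectors. Replacing $A$ by $A^0$ therefore gains at least $\Lambda^{-1}\sum_{n}\sum_{t\in J}\mathbb Em_{n.t}^2-1$ in expectation.

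For $t>p$, the lags in $x_t$ have covariance $\gtrsim I$ and means $\lesssim1$. Hence $\mathbb Ex_tx_t'\gtrsim I$. Combining this with Lemma 2 gives
$$
\mathbb E\Delta\ge L\{D+M_i(W)\}/\Lambda-\Lambda . \tag{9}
$$

*Step 3: concentration.* Each residual vector on $J$ is affine in $z=(z_1,\dots,z_T)$. By stability, its linear part has operator norm $\lesssim1$, and the linear parts under $\vartheta$ and $\vartheta^\star$ differ by $\lesssim\sqrt D$. On $Z$, the residual vectors have entries $\lesssim1$ and differ by $\lesssim\sqrt{LD}$ in Euclidean norm.

By Lemma A(a),(c), the map $u\mapsto F_n(u^2)$ has gradient $\lesssim\sqrt L$ and Hessian $\lesssim1$ there. Thus $|\nabla_z\Delta|\lesssim\sqrt{LD}$ on the convex set $Z$. When $\theta\neq\theta^\star$, this follows by bounding the two gradients separately, since $D\ge1$.

Extend $\Delta$ from $Z$ to the whole space with the same Lipschitz constant. Both versions are bounded by $T^C(1+|z|^2)$, so their means differ by at most one. A $k$-Lipschitz function of a standard normal vector deviates from its mean by more than $ks$ with probability at most $2e^{-s^2/2}$ (Boucheron, Lugosi and Massart, 2013, Theorem 5.6). Taking $s=\log T$ gives
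$$
\Delta\ge\mathbb E\Delta-\Lambda\sqrt{LD}-1
$$
outside a negligible event. The term $LD$ in (9) absorbs the square root. Since $\ell_J(\vartheta^\star)\le\ell_J^*$,
$$
\ell_J(\vartheta)\le\ell_J^*-L\{\|A-A^0\|^2+M_i(W)\}/\Lambda+\Lambda .
$$

Apply this for all $J$ and $i$, and on a $T^{-3}$-net of values of $\vartheta$ with moderate $B$. The number of cases is polynomial in $T$. On $Z$, Lemma A(a),(d) makes both sides locally Lipschitz in $\vartheta$ with constant $\lesssim L$, so the bound extends to all such $\vartheta$. Averaging over identified $i$ and using $d_i\lesssim M_i$ proves (8). ∎

*Proof of Theorem 2.* For $S'\supseteq S^0$, let $m(S')$ be the marginal likelihood, and let $\ell^*(S')$ be the sum of $\ell_J^*$ over its segments. Restrict $A$ to within $T^{-3}$ of $A^0$, and each segment's parameters to within $T^{-3}$ of their maximizers. The Lipschitz bound and Assumption 2 give
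$$
m(S')\ge\exp\{\ell^*(S')-\Lambda(|S'|+1)\}. \tag{10}
$$

Put $k_S=|S|+K+1$. By Lemma 3, the log-likelihood is at most $\ell^*(S\cup S^0)-\mathcal L/\Lambda+\Lambda k_S$. The unnormalized posterior mass of $\{\mathcal L>\Lambda'(k_S+\nu)\}$ is therefore at most
$$
\sum_S\Pi(S\cup S^0)\,m(S\cup S^0)\exp\Big\{\nu+2\Lambda k_S-\frac{\Lambda'}{\Lambda}(k_S+\nu)\Big\}.
$$
Take $\Lambda'=\Lambda(2\Lambda+1+\log T)$, so that the exponential is at most $T^{-K-1}$. The map $S\mapsto S\cup S^0$ is at most $2^K$-to-one. The sum is thus at most $1/T$ times the normalizing constant. ∎

*Proof of Corollary 1.* Assumption 2(3) holds with $\nu=Ka$. Also $\Pi(|S|>k)\le2e^{-ak/2}$, and the likelihood never exceeds $e^{CT\log T}$. By (7) and (10), the normalizing constant is at least $\Pi(S^0)m(S^0)\ge e^{-Ka-\Lambda T}$. This gives the bound on $|S|$. Theorem 2 then gives the bound on $\mathcal L$. ∎

## 3. Two limits to robustness

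### 3.1. Spurious time-varying identification

Now let a hidden two-state Markov chain $s_t$ select the structural matrix $B(s_t)$ and the variances $\exp\{\omega_n(s_t)h_{n.t}\}$, as in Camehl and Woźniak (2025). Each $h_{n.t}$ is an AR(1) process started from zero at $t=0$. Let the prior have full support on the set where $\|B(m)^{\pm1}\|\le R$, $|\omega_n(m)|\le\bar\omega$ and $|\rho_n|\le\bar\rho$. The transition and initial probabilities are unrestricted, and $R\ge2$ is fixed. Write $T_m$ for the number of dates in regime $m$.

**Theorem 3.** *Let $N=4$ and let $A^0=0$ be known. There is a process (1) with $B^0_t=I_4$ at all dates, with bounded i.i.d. volatility vectors and with all variance ratios non-constant, such that for some $\eta>0$,*
$$
\Pi\Big(\sum_id_i\big(B(2),B(1)\big)>\eta,\ \min_mT_m>\eta T\ \Big|\ y\Big)\to1\quad\text{almost surely.}
$$

The posterior thus reports two well-populated regimes with different shocks. On the same data, the constant-matrix SV posterior recovers all four true shocks by Theorem 2.

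*Proof.* Let
$$
\sigma_{i.t}^2=1+\delta\big(a_{\lceil i/2\rceil.t}+\sqrt i\,a'_{i.t}\big),
$$
where all $a$ and $a'$ are independent fair signs and $\delta$ is small. Shocks 1 and 2 share one volatility factor, and shocks 3 and 4 share another. Then $\operatorname{Var}(\sum_i\sigma^2_{i.t}x_i^2)=\delta^2\mathcal K(x)$, where
$$
\mathcal K(x)=(x_1^2+x_2^2)^2+(x_3^2+x_4^2)^2+\sum_iix_i^4 .
$$
The observations are i.i.d., with density $f_0$ and characteristic function
$$
\varphi_\delta(x)=e^{-|x|^2/2}\{1+\delta^2\mathcal K(x)/8+O(\delta^3)\},
$$
uniformly on bounded sets. Constants below do not depend on $\delta$ unless stated.

*Step 1: a switching model fits to order $\delta^6$.* Define $\vartheta^\star$ by independent, equally likely regimes, by $\rho_n=0$, and by $B(m)=\operatorname{diag}(e^{\omega_n(m)^2/4})O_m$. Here $O_1=I$, and $O_2$ rotates the planes $(1,2)$ and $(3,4)$ by $45^\circ$. Choose
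$$
e^{\omega_n(1)^2}-1=\delta^2(4/3+2n),\qquad e^{\omega_n(2)^2}-1=4\delta^2/3 .
$$
The resulting density $f_\star$ is a mixture of $\mathcal N(0,\Sigma)$ laws with $\mathbb E\Sigma=I$. The identity
$$
(x_1^2+x_2^2)^2=\tfrac23\big\{x_1^4+x_2^4+\tfrac14(x_1+x_2)^4+\tfrac14(x_1-x_2)^4\big\}
$$
shows that $\operatorname{Var}(x'\Sigma x)=\delta^2\mathcal K(x)$, as under $f_0$.

Let $\phi$ now denote the standard normal density on $\mathbb R^4$, and let $\partial$ be the gradient operator. For $\|E\|\le1/4$, the $\mathcal N(0,I+E)$ density equals
$$
\phi+\tfrac12(\partial'E\partial)\phi+\tfrac18(\partial'E\partial)^2\phi+O(\|E\|^3)\quad\text{in }L^2(1/\phi). \tag{11}
$$
Let $\tilde f\le f_\star$ be the part of the mixture with $\|\Sigma-I\|\le1/4$. The omitted mass and moments are smaller than every power of $\delta$. The matched moments and (11) give $\|f_0-\tilde f\|_{L^2(1/\phi)}=O(\delta^3)$.

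Also $\tilde f\ge c\phi$, because $I\preceq\Sigma\preceq\frac54I$ with probability bounded below. Hence
$$
\int f_0\log\frac{f_0}{f_\star}\le\int\frac{(f_0-\tilde f)^2}{\tilde f}+1-\int\tilde f=O(\delta^6).
$$

For $\vartheta$ near $\vartheta^\star$, the joint log-densities of $(y,s,h)$ differ by at most $C_\delta\|\vartheta-\vartheta^\star\|\sum_t(1+|y_t|^2)e^{C|h_t|}$. Under $\vartheta^\star$ the dates are independent. By Lemma A(a), the conditional mean of the $t$th term given $y$ is bounded by a polynomial in $y_t$.

Jensen's inequality and the strong law now apply uniformly on a small fixed neighborhood of $\vartheta^\star$. Almost surely, for large $T$,
$$
\int\frac{f_\vartheta(y_{1:T})}{\prod_tf_0(y_t)}\,d\Pi\ge e^{-C\delta^6T}. \tag{12}
$$

*Step 2: common shocks cannot fit.* Let $b_1,\dots,b_4$ be a uniformly well-conditioned basis of unit vectors. Let $\psi=\alpha\psi_1+(1-\alpha)\psi_2$, where under each characteristic function $\psi_m$ the variables $b_n'y$ are independent and symmetric. We claim that, for small $\delta$,
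$$
\sup_{|x|\le2}|\psi(x)-\varphi_\delta(x)|\ge c_1\delta^2 . \tag{13}
$$

Suppose instead that the distance is $o(\delta^2)$ along a sequence $\delta\to0$. The linear map $R_n$ that negates $b_n$ and fixes the other basis vectors preserves $\psi$. Taking logarithms of $\varphi_\delta$ gives, uniformly on a small ball,
$$
-\tfrac12(|R_nx|^2-|x|^2)+\tfrac18\delta^2\{\mathcal K(R_nx)-\mathcal K(x)\}=o(\delta^2).
$$
The two polynomials are homogeneous of different degrees. Thus $b_n'b_k=o(\delta^2)$ for $n\ne k$, and any limiting basis is orthonormal, with reflections that preserve $\mathcal K$.

These reflections also preserve the Laplacian of $\mathcal K$, which is $\sum_i(16+12i)x_i^2$. Its coefficients are distinct, so after relabeling $b_n\to\pm e_n$ along a subsequence.

Put $\kappa_{nk}=\psi(b_n+b_k)-\psi(b_n)\psi(b_k)$ for $n\ne k$. Independence within each class gives
$$
\kappa_{nk}=\alpha(1-\alpha)\,(\psi_1-\psi_2)(b_n)\,(\psi_1-\psi_2)(b_k),
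$$
so $\kappa_{12}\kappa_{34}=\kappa_{13}\kappa_{24}$. But closeness to $\varphi_\delta$ makes $\kappa_{12}$ and $\kappa_{34}$ equal to $\delta^2/(4e)+o(\delta^2)$, while $\kappa_{13}$ and $\kappa_{24}$ are $o(\delta^2)$. This contradiction proves (13).

*Step 3: a test.* We follow the testing argument of Schwartz (1965). Let $\mathcal E$ be the complement of the event in the theorem, viewed as a set of pairs $(\vartheta,s)$. For such a pair, put
$$
\bar\psi(x)=T^{-1}\sum_t\mathbb E_\vartheta[\cos(x'y_t)\mid s].
$$
On $|x|\le2$, this function is within $C(\sqrt\eta+1/T)$ of a function $\psi$ from Step 2. To see this, either project the rows of $B(2)$ onto their matches in $B(1)$, or discard the rare regime. Then replace the law of $h_t$ by its stationary limit, which it approaches geometrically.

Take $\eta$ to be a small multiple of $\delta^4$. All these characteristic functions are uniformly Lipschitz. There is therefore a fixed finite set $\mathcal X$ such that, for large $T$, every pair in $\mathcal E$ has $|\bar\psi(x)-\varphi_\delta(x)|\ge c_1\delta^2/2$ at some $x\in\mathcal X$.

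Let $\mathcal A_T$ be the event that $T^{-1}\sum_t\cos(x'y_t)$ is within $c_1\delta^2/4$ of $\varphi_\delta(x)$ for all $x\in\mathcal X$. Under the truth, it holds for all large $T$ almost surely. For $(\vartheta,s)\in\mathcal E$,
$$
\Pr\nolimits_\vartheta(\mathcal A_T\mid s)\le4e^{-c_2\delta^4T}.
$$
This follows from Hoeffding's inequality given $(s,h)$, and from Gaussian concentration for the conditional mean. That mean averages terms of the form $\exp(-\sum_nk_ne^{\omega_nh_{n.t}})$ with $k_n\ge0$, so it is $C/\sqrt T$-Lipschitz in the innovations of $h$.

Integrate the likelihood ratio over $\mathcal E$ with respect to the prior of $(\vartheta,s)$. On $\mathcal A_T$, this integral has expectation at most $4e^{-c_2\delta^4T}$. By Markov's inequality and the Borel–Cantelli lemma, it is eventually below $e^{-c_2\delta^4T/2}$. For small $\delta$, comparison with (12) proves the theorem. ∎

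### 3.2. Volatility feedback

Exogeneity of the volatility path cannot be dropped from Theorem 1.

**Proposition 1.** *There is a bivariate model with $B^0=I_2$, and with variances that depend on past shocks, for which the following holds at every $T\geq2$. The SV model with $B$ equal to a $45^\circ$ rotation has a higher expected log-likelihood than every correct constant $B$, whatever priors $\Gamma_n$ accompany the latter. The gap is at least a positive multiple of $T$.*

*Proof.* Let $A^0=0$ be known. Let $a_{i.t}=\pm1$ according to whether $|z_{i.t}|$ exceeds its median, and set
$$
\sigma_{1.t}^2=1+\delta a_{2.t-1},\qquad\sigma^2_{2.t}=1+\delta a_{1.t-1}.
$$
Each series $y_{i.t}$ is i.i.d. with unit variance. By the univariate version of (11), its entropy is at least $\frac12\log(2\pi e)-C\delta^4$. Gibbs' inequality bounds the expected log-likelihood of any correct $B$ by $-T\log(2\pi e)+C\delta^4T$.

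Now let $q_t=(y_{1.t}\pm y_{2.t})^2/2$. Then $\mathbb Eq_t=1$ and $\operatorname{Var}q_t\ge2$. Its autocovariances vanish beyond lag one, and
$$
\operatorname{Cov}(q_t,q_{t+1})=\tfrac\delta2\,\mathbb E(z_{1.t}^2a_{1.t})>0 .
$$
Use Lemma A(g) with $\rho=\bar\rho$, noting that $V_{t,t+1}\ge\rho$. The rotated model has expected log-likelihood at least $-T\log(2\pi e)+(c\,\omega^2\delta-C\omega^4)T$. Taking $\omega^2$ to be a small multiple of $\delta$ gives a gain of order $\delta^2T$. For small $\delta$, this exceeds $C\delta^4T$. ∎

## 4. Conclusions

When shocks are Gaussian given an exogenous volatility path, the independent SV model need not describe that path in order to find the shocks. Its posterior recovers them at nearly the parametric rate, rejects false exclusion restrictions and follows rare changes in the structural matrix.

Recurrent hidden regimes lack this protection, because they can use changes in the structural matrix to imitate comovement in volatility. This does not show that any published regimes are spurious. It shows that posterior support for them is not by itself evidence of time-varying identification, and Corollary 1 offers a robust check when the changes are persistent.

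Our results use truncated priors and are not sharp in the powers of $R$ and $\log T$. They do not establish the coverage of credible sets, or which of several true nested patterns the posterior prefers.

## Appendix. Bounds on the stochastic volatility likelihood

Consider one equation on a segment of length $L$, with $|\omega|\le\bar\omega$ and $|\rho|\le\bar\rho$. Let $H$ have ones on the diagonal and $-\rho$ just below it, so that $h\sim\mathcal N(0,V)$ with $V=(H'H)^{-1}$. Write $F$ for the corresponding $F_n$, and $F_0$ for its value at $\omega=0$.

Put $\lambda_t=e^{-\omega h_t}$ and $m=1+\max_tq_t$. Let $\langle\cdot\rangle$ denote expectation given $q$. Constants depend only on $\bar\omega,\bar\rho$ and, in (f), on $k$.

**Lemma A.**

(a) *We have $\langle e^{s(h_t-\langle h_t\rangle)}\rangle\le e^{Cs^2}$ for all $s$, $|\omega\langle h_t\rangle|\le C+\log m$ and $|\langle h_t\rangle|\le Cm^2$. Moreover, $\partial F/\partial q_t=\langle\lambda_t\rangle/2\in[1/(Cm),Cm]$.*

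(b) *$-\nabla_q^2F\succeq\omega^2I/(Cm^4)$.*

(c) *The Hessian of $u\mapsto F(u^2)$ has operator norm at most $Cm$.*

(d) *$|\partial_\omega F|+|\partial_\rho F|\le CLm^4$.*

(e) *Splitting the segment in two, and restarting $h$ from zero, increases the total $F$ by at most $Cm^4$.*

(f) *For $k\ge0$ and any set $\mathcal D$ of dates,*
$$
\frac k2\sum_{t\in\mathcal D}\log q_t-CL\le F(q)\le C\Big(L+\sum_tq_t\Big).
$$

(g) *Let $\rho\ge0$, let $|\omega|$ be below a small constant, and let $q$ be random with $\mathbb Eq_t^3\le\bar M$ for all $t$, where $\bar M\ge1$. Then*
$$
\mathbb EF\le\mathbb EF_0+\omega^2\,\mathbb E\Big\{\tfrac14\sum_tq_tV_{tt}-\tfrac18(q-\mathbf 1)'V(q-\mathbf 1)\Big\}+C\bar M\omega^4L .
$$

*Proof.* Given $q$, the density of $h$ is proportional to $e^{-U}$, where
$$
U(h)=\tfrac12|Hh|^2+\tfrac12\sum_t(\omega h_t+q_t\lambda_t),\qquad\nabla^2U=H'H+\tfrac{\omega^2}2\operatorname{diag}(q\lambda).
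$$
Note that $(1-\bar\rho)^2I\preceq H'H\preceq4I$. We use the inequality of Brascamp and Lieb (1976): under such a density, $\operatorname{Var}\psi\le\langle\nabla\psi'(\nabla^2U)^{-1}\nabla\psi\rangle$.

(a) This inequality bounds the variance of $h_t$ under every exponential tilt, which gives the first claim. With $\mu=\omega\langle h\rangle$, it follows that $e^{-\mu_t}\le\langle\lambda_t\rangle\le Ce^{-\mu_t}$. The identity $\langle\nabla U\rangle=0$ reads
$$
H'H\langle h\rangle=\tfrac\omega2\big(q\langle\lambda\rangle-\mathbf 1\big). \tag{14}
$$
The matrix $H'H$ is diagonally dominant with margin $(1-\bar\rho)^2$. Multiply (14) by $\omega$ and evaluate it at a date that maximizes $|\mu_t|$. If $\mu_t<0$, we get $|\mu_t|\le C$. If $\mu_t>0$, we get $\mu_t\le Cme^{-\mu_t}$. Thus $\|\mu\|_\infty\le C+\log m$, which bounds $\langle\lambda_t\rangle$ on both sides. Diagonal dominance in (14) then gives $|\langle h_t\rangle|\le Cm^2$.

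(b) We have $-\nabla_q^2F=\frac14\operatorname{Cov}(\lambda)$. Let $\psi=\xi'\lambda$. Integration by parts gives $\operatorname{Cov}(\psi,\nabla U)=\langle\nabla\psi\rangle$ and $\operatorname{Cov}(\nabla U)=\langle\nabla^2U\rangle\preceq Cm^2I$. By the Cauchy–Schwarz inequality,
$$
\operatorname{Var}\psi\ge\frac{|\langle\nabla\psi\rangle|^2}{Cm^2}\ge\frac{\omega^2|\xi|^2}{Cm^4}.
$$

(c) The Hessian is $\operatorname{diag}\langle\lambda\rangle-\operatorname{Cov}(u\lambda)$. The Brascamp–Lieb inequality gives $\operatorname{Cov}(u\lambda)\preceq2\operatorname{diag}\langle\lambda\rangle$. Now use (a).

(d) The derivatives are $\frac12\sum_t\langle h_t(1-q_t\lambda_t)\rangle$ and $-\sum_t\langle h_{t-1}(h_t-\rho h_{t-1})\rangle$. Apply (a) and the Cauchy–Schwarz inequality.

(e) Suppose the split follows date $j$. Let $r(x)$ be the density of the later residuals given $h_j=x$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $r(x)\le r(0)e^{ax}$ with $a=(\log r)'(0)$. This slope equals $\rho$ times the conditional mean of $h_{j+1}$ in the restarted segment, so $|a|\le Cm^2$. Averaging $e^{ah_j}$ given the earlier residuals yields at most $e^{Cm^4}$, by (a).

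(f) The upper bound is Jensen's inequality. For the lower bound, use $\phi(u;s)\le Cs^{(k-1)/2}|u|^{-k}$ on $\mathcal D$ and $\phi(u;s)\le s^{-1/2}$ elsewhere. The remaining Gaussian expectation is at most $e^{CL}$.

(g) Apply Jensen's inequality after changing the law of $h$ to $\mathcal N(\bar h,V)$, with $\bar h=\frac\omega2V(q-\mathbf 1)$. This gives
$$
F\le\tfrac L2\log2\pi+\tfrac\omega2\mathbf 1'\bar h+\tfrac12\sum_tq_te^{\iota_t}+\tfrac12\bar h'V^{-1}\bar h,\qquad\iota_t=\tfrac{\omega^2}2V_{tt}-\omega\bar h_t .
$$
The matrix $V$ has nonnegative entries and bounded row sums, so $\iota_t\le C\omega^2\le1$. Use $e^\iota\le1+\iota+\iota^2$ for $\iota\le1$. The terms of order $\omega^2$ are those stated, and Hölder's inequality gives $\mathbb Eq_t\iota_t^2\le C\bar M\omega^4$. ∎
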